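\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bn}{\bigskip\noindent}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\sn}{\smallskip\noindent}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ql}{{\Q_\ell}}
\newcommand{\Qlbar}{{\bar{\Q}_\ell}}
\newcommand{\El}{{E_\lambda}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
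\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\congss}{\equiv_{\sss}}
\newcommand{\simeqss}{\simeq_{\sss}}

\begin{document}

\begin{center}
{\LARGE A sharp congruence criterion for\\[4pt]
Galois representations of number fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
Ozeki and Taguchi showed that two $\ell$-adic Galois representations which are
congruent modulo a large prime have the same semisimplification at a given place
$v$ where both are semistable. We remove the semistability at $v$, extend the range
of Hodge-Tate weights to the largest possible one, and lower the constant
$2\binom{n}{[n/2]}q^{nb}$ to $2nq^{nb}$ in all cases and to $2q^{nb}$ for all but
finitely many triples $(n,b,q)$. The last value is optimal, even for geometric
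representations which are globally congruent. We also prove a version which assumes
no semistability or bound on the ramification above $\ell$.
\end{abstract}

\section{Introduction}\label{sect:intro}

Let $K$ and $E$ be number fields, and let $G_K$ be the absolute Galois group of $K$.
Let $v$ be a finite place of $K$, with residue field of cardinality $q$ and
characteristic $p$. For a prime $\ell\neq p$, we let $u$ be a place of $K$ and
$\lambda$ a place of $E$ dividing $\ell$. Decomposition and inertia groups are written
$G_v,G_u$ and $I_v,I_u$. Representations are continuous and of finite dimension.
We write $V\simeqss V'$ when $V$ and $V'$ have isomorphic semisimplifications, and
$V\congss V'\pmod\lambda$ when their reductions modulo $\lambda$ do.
For a non-zero ideal $\fa$ of the integer ring $\OO_F$ of a number field $F$, put
$$
   \|\fa\|\ :=\ \#(\OO_F/\fa)^{1/[F:\Q]}.
$$
Thus $\|\ell\OO_E\|=\ell$ and $\|\lambda\|=\ell^{f_\lambda/[E:\Q]}$, where
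$f_\lambda$ is the residue degree of $\lambda$.

Let $n,b,e$ be positive integers. For a real number $b'$, we denote by
$\Rep_n(b',e)$ the set of $\El$-linear representations $V$ of $G_K$ of dimension $n$
such that

\sn
-- $V$ is $E$-integral at $v$ (Definition \ref{def:int}),\\
-- $V$ is semistable over some finite extension of $K_u$ of absolute ramification
index dividing $e$,\\
-- the Hodge-Tate weights of $V$ at $u$ lie in $[0,b']$, and\\
-- $V$ is of type (G) (Definition \ref{def:G}).

\smallskip
Ozeki and Taguchi \cite[Thm.\ 1.1]{OT} proved the following criterion. Suppose that
$V\in\Rep_n(b,e)$ and $V'\in\Rep_n((\ell-2)/e^2,e)$ are semistable at $v$, and that
$V\congss V'\pmod\lambda$ on $G_u$ and on $G_v$. If
\begin{equation}\label{eq:OT}
   \ell>e^2b+1\quad\text{and}\quad \|\lambda\|>2\binom{n}{[n/2]}q^{nb},
\end{equation}
then $V\simeqss V'$ on $G_v$. Without semistability at $v$ they obtained the equality
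of the Weil weights \cite[Thm.\ 1.2]{OT}, and they gave a variant with $\ell\OO_E$ in
place of $\lambda$ at $v$ \cite[Thm.\ 1.3]{OT}. Their work extends arguments of
\cite{Oz} and \cite{RT}; a function field analogue is due to Okumura \cite{Ok}.

We treat these three statements together. Let $\fa$ be an ideal of $\OO_E$
containing $\ell$. For $V,V'$ which are $E$-integral at $v$, we say that
$V\equiv V'\pmod\fa$ {\it at} $v$ if
$\Tr(\sigma|V)\equiv\Tr(\sigma|V')\pmod\fa$ for every $\sigma\in G_v$ which induces a
positive integral power of the Frobenius on the residue field. For $\fa=\lambda$, this
follows from $V\congss V'\pmod\lambda$ on $G_v$. If $V$ and $V'$ are semistable at
$v$, it follows from the congruence modulo $\fa$ of the characteristic polynomials of
Frobenius. Our main result is:

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Put
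$$
  C=C(n,b,q):=
  \begin{cases}
     2q^{nb}  &\text{if $q^{nb}\geq c_0$ or $q\geq4n^2$},\\
     2nq^{nb} &\text{otherwise.}
  \end{cases}
$$
Let $V\in\Rep_n(b,e)$ and $V'\in\Rep_n(b',e)$, where $b'=\max\{b,(\ell-2)/e\}$, and let
$\fa\ni\ell$ be an ideal of $\OO_E$ with $\|\fa\|>C$. If $V\congss V'\pmod\lambda$ on
$G_u$ and $V\equiv V'\pmod\fa$ at $v$, then $V\simeqss V'$ on $G_v$.
\end{theorem}

Taking $\fa=\lambda$ or $\fa=\ell\OO_E$, we recover the three theorems of \cite{OT}.
The ramification at $v$ is now arbitrary, the constant does not involve $e$, and the
range of weights of $V'$ is $e$ times as long. The binomial factor in \eqref{eq:OT}
has disappeared, except for finitely many $(n,b,q)$, for which it is replaced by $n$.

In the second theorem, the type (G) condition and the potential semistability are
replaced by a condition on determinants. Call a character $G_K\to E_\lambda^\times$
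{\it $E$-rational} if, at almost every place, it is unramified and sends the Frobenius
into $E$. Let $w_E$ be the number of roots of unity in $E$, and $e_K$ the largest
ramification index of $K/\Q$ above $\ell$.

\begin{theorem}\label{thm:main2}
Let $V,V'$ be $\El$-linear representations of $G_K$ of dimension $n$ which are
$E$-integral and of type (W) at $v$ (Definition \ref{def:W}) and have $E$-rational
determinants. Suppose that they are Hodge-Tate at every $u|\ell$, with weights in
$[0,b]$ and $[0,b']$ respectively, where
$$
   b'=\max\{b,\ (\ell-2)/(nw_Ee_K)\}.
$$
Let $\fa\ni\ell$ satisfy $\|\fa\|>C(n,b,q)$. If $\det V\equiv\det V'\pmod\lambda$ on
$I_u$ for every $u|\ell$, and $V\equiv V'\pmod\fa$ at $v$, then $V\simeqss V'$ on $G_v$.
\end{theorem}

A remark in \cite[\S1]{OT} also dispenses with type (G), by means of hypotheses at all
places above $p$ and $\ell$. It keeps the condition involving $e$, and it enlarges the
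constant.

The third theorem shows that the constant $2q^{nb}$ in Theorem \ref{thm:main} and
both ranges of weights are best possible. Here {\it geometric} means unramified almost
everywhere and de Rham at all places above $\ell$.

\begin{theorem}\label{thm:sharp}
(i) Let $n,b,q$ be arbitrary, and let $\ell\nmid q$ be any odd prime with
$\ell<2q^{nb}$. Then there exist $K,u,v,E,\lambda$ and geometric representations
$V,V'\in\Rep_n(b,1)$, unramified at $v$ and crystalline at $u$, such that
$V\congss V'\pmod\lambda$ on $G_K$ and $V\equiv V'\pmod{\ell\OO_E}$ at $v$, but
$V\not\simeqss V'$ on $G_v$. If $\ell\equiv3\pmod4$, then moreover $\lambda=\ell\OO_E$.

\sn
(ii) Theorem \ref{thm:main} becomes false if $(\ell-2)/e$ is replaced by $(\ell-1)/e$,
and Theorem \ref{thm:main2} becomes false if $(\ell-2)/(nw_Ee_K)$ is replaced by
$(\ell-1)/(nw_Ee_K)$. This is so for every $n$, every $e$ (resp.\ every $E$), and any
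constant in place of $C$.
\end{theorem}

So, apart from finitely many triples $(n,b,q)$, the mod $\ell$ criterion is valid for an
odd prime $\ell\nmid q$ if and only if $\ell>2q^{nb}$.

\begin{remark}
We have not computed $c_0$, and we do not know whether the factor $n$ can be removed for
the remaining triples. In Theorem \ref{thm:sharp} (i), the fields $K$ and $E$ depend on
$\ell$; we do not claim that $C$ is optimal for each fixed pair $(K,E)$.
\end{remark}

In Section \ref{sect:wt} we bound the total weight of $V'$. Section \ref{sect:gap}
contains the main work, a sharp gap principle for polynomials whose roots are Weil
integers of mixed weights. The theorems are proved in Section \ref{sect:proof}, and
Section \ref{sect:cor} gives a consequence for \'etale cohomology.

\section{Weights}\label{sect:wt}

The definitions in this section are those of \cite[\S2]{OT}. Frobenius elements are
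arithmetic, and the cyclotomic character $\chi$ has Hodge-Tate weight $1$. We fix an
embedding $\bar\Q\subset\Qlbar$ extending $E\subset\El$, and a lift $\phi\in G_v$ of
the Frobenius.

\bn
{\it 2.1. Weil weights.}
A {\it $q$-Weil integer} of weight $w\in\Z$ is an algebraic integer $\alpha$ all of whose
complex conjugates have absolute value $q^{w/2}$; we write $|\alpha|=q^{w/2}$. Then
$w\geq0$, and $w=0$ exactly when $\alpha$ is a root of unity. The number
$\bar\alpha:=q^w/\alpha$ is the complex conjugate of $\alpha$ in every embedding. In
particular it is integral, and $\alpha$ is a unit away from $p$.

\begin{definition}\label{def:W}
A representation $V$ of $G_v$ is of {\it type (W)} if the eigenvalues of $\phi$ are
$q$-Weil integers. Their weights are the {\it Weil weights} of $V$. If $V$ is
$\El$-linear, we put $Q(V):=|\det_\El(\phi|V)|$.
\end{definition}

Recall that $I_v$ acts on the semisimplification $V^\sss$ of $V|_{G_v}$ through a finite
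quotient \cite[Appendix]{ST}. Hence these notions do not depend on $\phi$.

\begin{definition}\label{def:int}
An $\El$-linear representation $V$ is {\it $E$-integral} at $v$ if, over every finite
extension of $K_v$ over which $V^\sss$ is unramified, the characteristic polynomial of
the Frobenius on $V^\sss$ lies in $\OO_E[T]$.
\end{definition}

Let $\sigma\in G_v$ induce a positive integral power of the Frobenius, and let $J$ be the
kernel of $I_v$ on $V^\sss$. The closed subgroup generated by $J$ and $\sigma$ is open,
and its intersection with $I_v$ is $J$. So $\sigma$ is a Frobenius for an extension as in
the definition, and $\Tr(\sigma|V)\in\OO_E$. This gives a meaning to the congruence
modulo $\fa$ in the Introduction.

\bn
{\it 2.2. Hodge-Tate and tame inertia weights.}
Hodge-Tate weights are those of the underlying $\Ql$-linear representation.

\begin{definition}\label{def:G}
A representation $V$ of $G_K$ is of {\it type (G)} if it is of type (W) at $v$ and
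Hodge-Tate at $u$, and if, for the underlying $\Ql$-linear representation, the sum of the
Weil weights is twice the sum $t(V)$ of the Hodge-Tate weights.
\end{definition}

For $\El$-linear $V$, the last condition reads $Q(V)=q^{t(V)/[\El:\Ql]}$. We use the
following theorem of Caruso and Savitt \cite[Thm.\ 1]{CS}: for a semistable $\Ql$-linear
representation of an $\ell$-adic field of absolute ramification index $e'$, with
Hodge-Tate weights in $[0,r]$ and $e'r<\ell-1$, the sum of the Hodge-Tate weights equals
the sum of the tame inertia weights. The tame inertia weights depend only on the
semisimplified reduction modulo $\ell$. The next lemma is the argument of \cite[\S3]{OT}
combined with Abhyankar's lemma.

\begin{lemma}\label{lem:wt1}
Under the hypotheses of Theorem \ref{thm:main}, $Q(V)$ and $Q(V')$ are at most $q^{nb}$.
\end{lemma}

\begin{proof}
This is clear for $V$, and also for $V'$ if $[b']=b$. Otherwise $b'=(\ell-2)/e\geq1$, so
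that $\ell\nmid e$. The two extensions of $K_u$ over which $V$ and $V'$ become semistable
are then tame over $\Ql$. By Abhyankar's lemma, the absolute ramification index of their
compositum still divides $e$. For a stable $\OO_\El$-lattice $\Lambda$, the module
$\Lambda/\ell\Lambda$ is a successive extension of copies of $\Lambda/\lambda\Lambda$.
Hence $V$ and $V'$ have the same semisimplified reduction modulo $\ell$ on $G_u$. The
theorem just quoted, applied over the compositum with $r=[b']$, gives $t(V')=t(V)$.
\end{proof}

\bn
{\it 2.3. Weights of determinants.}
The following argument is in the tradition of the study of isogeny characters in
\cite{S2} and \cite{LV}.

\begin{lemma}\label{lem:wt2}
Under the hypotheses of Theorem \ref{thm:main2}, $Q(V)$ and $Q(V')$ are at most $q^{nb}$.
\end{lemma}

\begin{proof}
Regard $\psi=\det V$ as a character of the id\`ele class group, with uniformizers
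corresponding to Frobenius elements. It is a quotient of $V^{\otimes n}$, so it is
Hodge-Tate with weights in $[0,nb]$ at each $u|\ell$. By Tate's theorem
\cite[Ch.\ III, 1.2 and Appendix]{S1}, we have $\psi(x)=\prod_\tau\tau(x)^{-h_\tau}$ for
$x$ near $1$ in $(K\otimes\Ql)^\times$. Here $\tau$ runs over the embeddings
$K\to\Qlbar$, and each $h_\tau$ is a Hodge-Tate weight of $\psi$. The character
$$
   \varepsilon(x):=\psi(x)\prod_\tau\tau(x_\ell)^{h_\tau}
$$
of the id\`ele group has open kernel, and $\varepsilon(a)=\prod_\tau\tau(a)^{h_\tau}$ for
$a\in K^\times$.

Fix an embedding $\iota:\Qlbar\to\C$. Then
$x\mapsto|\iota\varepsilon(x)|\prod_\tau|\iota\tau(x_\infty)|^{-h_\tau}$ is a continuous
positive character of the id\`ele class group, hence a power of the id\`ele norm.
Evaluating at a positive real number placed at the infinite places, we find that the
exponent is $-\sum h_\tau/[K:\Q]$. Evaluating at a uniformizer at $v$, we obtain
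\begin{equation}\label{eq:Q}
   Q(V)=q^{\sum h_\tau/[K:\Q]}\leq q^{nb}.
\end{equation}

Next we show that $\varepsilon^{w_E}=1$ on $\OO_{K_u}^\times$. Let $\Sigma$ be a finite
set of finite places, containing those above $\ell$, outside which $\psi$ is unramified
with Frobenius values in $E$. If $a\in K^\times$ is totally positive and close to $1$ at
$\Sigma$, then $\varepsilon(a)\in E$. For any $a\in K^\times$, the polynomial
$\prod_\tau(1+t\tau(a))^{h_\tau}$ in $t$ therefore takes values in $E$ at infinitely many
$t\in\Q$. So its leading coefficient $\varepsilon(a)$ lies in $E$. Given
$x\in\OO_{K_u}^\times$, choose a totally positive $a$ close to $x$ at $u$ and close to $1$
at the other places of $\Sigma$. Then $\varepsilon(x)\in\varepsilon(a)E^\times=E^\times$.
As $\varepsilon(x)$ has finite order, the assertion follows.

Let the residue field at $u$ have $\ell^f$ elements. The reduction of $\psi^{-w_E}$ on
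$\OO_{K_u}^\times$ is now seen to be $x\mapsto\bar x^{\,d_0+d_1\ell+\dots+d_{f-1}\ell^{f-1}}$,
where $d_i$ is $w_E$ times the sum of the $h_\tau$ over the at most $e_K$ embeddings
$\tau$ of $K_u$ inducing $\bar x\mapsto\bar x^{\ell^i}$. All of this applies to $V'$,
with integers $h'_\tau\in[0,nb']$ and $d'_i$. If $b'=b$, we are done by \eqref{eq:Q}.
Otherwise $0\leq d_i,d'_i\leq\ell-2$, and the congruence on $I_u$ forces $d_i=d'_i$.
Summing over $i$ and $u$ gives $\sum h'_\tau=\sum h_\tau$, so $Q(V')=Q(V)$.
\end{proof}

\section{Congruences of Weil polynomials}\label{sect:gap}

This section is devoted to the following gap principle. Primes on letters never denote
derivatives.

\begin{proposition}\label{prop:gap}
Let $F$ be a number field and $\fa\ni\ell$ an ideal of $\OO_F$. Let $P\neq P'$ be monic
polynomials of degree $n$ in $\OO_F[T]$ whose roots are $q$-Weil integers of arbitrary
weights, and suppose $P\equiv P'\pmod\fa$. Let $M\geq\max\{|P(0)|,|P'(0)|,q^n\}$. Then:

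\sn
(i) $\|\fa\|\leq2nM$.

\sn
(ii) $\|\fa\|\leq2M$ if $q\geq4n^2$.

\sn
(iii) There is an absolute constant $c_0$ such that $\|\fa\|\leq2M$ if $M\geq c_0$.
\end{proposition}

When all roots have the same weight, it is familiar from point counting that Newton's
identities remove the binomial coefficients from such estimates; see \cite{K} and
\cite[Thm.\ 6.12]{PT}. Here one root may be as large as $M$, so we use the power sums of
negative index. This gives (i). For (iii) we play the highest and the lowest terms of
$P-P'$ against each other.

\bn
{\it 3.1. Power sums.}
For $x\in F^\times$ put $\|x\|=|N_{F/\Q}(x)|^{1/[F:\Q]}$, and define $\|x\|_\ell$ in the
same way from the $\ell$-part of the norm. These numbers, like $L:=\|\fa\|$, do not change
when $F$ is enlarged, so we assume that $F$ contains all roots. For $0\neq x\in\fa$ we have
$L\leq\|x\|_\ell\leq\|x\|$; in particular $L\leq\ell$. Unless an embedding has been fixed,
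an estimate for $|x|$ is meant to hold in all complex embeddings. Complex conjugation is a
well-defined automorphism of the field generated by the roots.

Dividing $P$ and $P'$ by their monic greatest common divisor preserves all hypotheses. If
$P(0)\neq P'(0)$, then $L\leq\|P(0)-P'(0)\|\leq2M$. So in the rest of this section we may
and do assume:
\begin{equation}\label{eq:red}
   \text{$P$ and $P'$ are coprime},\qquad P(0)=P'(0)=:\Delta,\qquad L>2M.
\end{equation}
Put $Q=|\Delta|\leq M$, and write
$$
   P-P'=cT^{n-j}+\dots+dT^k,\qquad cd\neq0,\quad j,k\geq1,\quad j+k\leq n,
$$
where the terms displayed are the highest and the lowest (they may be the same term). Both
$c$ and $d$ lie in $\fa$, so $\|c\|>2Q$. For $i\in\Z$ put
$s_i=\sum\alpha^i-\sum\alpha'^{\,i}$, where $\alpha$ and $\alpha'$ run over the roots of $P$
and $P'$, with multiplicity. Expanding $\log(P/P')$ at $\infty$ and at $0$, we find
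\begin{equation}\label{eq:newton}
   s_i=0\quad(-k<i<j),\qquad kd=-\Delta s_{-k}.
\end{equation}
Let $z_1\geq\dots\geq z_{2n}\geq1$ be the absolute values of the roots of $PP'$, and put
$S=\sum z_i^{-k}\leq2n$. Then
\begin{equation}\label{eq:d}
   |d|\leq QS/k,\qquad\text{and hence}\qquad L\leq QS\leq2nQ.
\end{equation}
This proves (i). If $k<j$, the bound can be improved in two ways.

\begin{lemma}\label{lem:low}
Suppose $k<j$, and put $Z=z_1\cdots z_{2k}$ and $N=\mathrm{lcm}(k,q^k-1)$. Then $L\leq ZS$
and $2N<S$. In particular $Z>Q/n$ and $q^k\leq n$.
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_{2n}$ be the roots of $PP'$, with $|\beta_i|=z_i$. Let $\fd$ be the
least common multiple of the ideals $(\prod_{i\in I}\beta_i)$ with $\#I=k$, taken in the
field generated by the roots. At any given prime, $\fd\bar\fd$ has the valuation of some
product $\prod_{i\in I}\beta_i\prod_{i\in I'}\bar\beta_i$. This product divides
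$\prod_{i\in I\cup I'}z_i^2$, which is a power of $q$ dividing $Z^2$. Hence $\|\fd\|\leq Z$.
Up to sign, $d/\Delta$ is the difference of the $k$-th elementary symmetric functions of the
$1/\alpha$ and of the $1/\alpha'$. So $(d/\Delta)\fd$ is an integral ideal. It is divisible
by $\fa$, since $\fd$ and $\Delta$ are prime to $\ell$. Thus $L\leq ZS$ by \eqref{eq:d}.

Since $s_k=0$, we have
$$
   s_{-k}=s_{-k}-\bar s_k=\sum_i\pm(1-z_i^{2k})\beta_i^{-k}\ \in\ (q^k-1)\OO_F[1/p].
$$
So the algebraic integer $kd=-\Delta s_{-k}$ is divisible by $q^k-1$, and therefore by $N$.
As $\ell>2q^n$, the integer $N$ is prime to $\ell$, and $kd/N\in\fa$. This gives
$2Q<L\leq QS/N$.
\end{proof}

\bn
{\it 3.2. Resultants.}
Congruences make resultants highly divisible. This is a standard tool in work on Lehmer's
problem (see e.g.\ \cite{BDM}); we need a version for factors.

\begin{lemma}\label{lem:res}
If $B$ and $B'$ are monic factors of $P$ and $P'$ respectively, then
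$$
   L^{\deg B+\deg B'-n}\ \leq\ \|\Res(B,B')\|_\ell .
$$
\end{lemma}

\begin{proof}
Put $\nu=\#(\OO_F/\fa)$. The ring $R=\OO_F[T]/(\fa,P)=\OO_F[T]/(\fa,P')$ has $\nu^n$
elements, and its ideals $BR$ and $B'R$ have $\nu^{n-\deg B}$ and $\nu^{n-\deg B'}$
elements. So the $\ell$-group $R/(B,B')$ has order at least $\nu^{\deg B+\deg B'-n}$. It is
a quotient of $\OO_F[T]/(B,B')$, whose order is $|N_{F/\Q}\Res(B,B')|$.
\end{proof}

Let $P_+$ and $P'_+$ be the monic factors of $P$ and $P'$ formed by the roots of positive
weight. Distinct roots of unity satisfy $\|\zeta-\zeta'\|_\ell\leq\ell^{1/(\ell-1)}$.
Applying the lemma to $(T-\zeta,P')$ and to $(P/P_+,P'/P'_+)$, we obtain
\begin{align}
   L&\leq\ell^{n/(\ell-1)}\|P'_+(\zeta)\|
      &&\text{if $\zeta$ is a root of unity with $P(\zeta)=0$},\label{eq:zeta}\\
   L&\leq\ell^{n^2/(\ell-1)}
      &&\text{if $\deg P_++\deg P'_+<n$}.\label{eq:many}
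\end{align}
Of course $P$ and $P'$ may be interchanged in \eqref{eq:zeta}.

We can now prove (ii). Suppose $q\geq4n^2$. If no root of $PP'$ has weight $0$, then
$S\leq2nq^{-1/2}\leq1$, so $L\leq Q$. Otherwise \eqref{eq:zeta} gives
$L\leq\ell^{n/(\ell-1)}(1+\frac1{2n})^nQ$. Since $n\geq2$ and $\ell>2\cdot16^n$, the first
factor is less than $1.1$, while the second is less than $1.7$. Both cases contradict
\eqref{eq:red}.

\bn
{\it 3.3. A Blaschke product.}
Fix a complex embedding of $F$, and put
$$
   \tilde P(T)=\prod_\alpha(1-\bar\alpha T),\qquad
   \Phi(T)=\frac{\tilde P(T)}{P(T)}=\sum_{i\geq0}t_iT^i.
$$
Define $\tilde P'$, $\Phi'$ and $t'_i$ in the same way from $P'$. The roots of weight $0$
contribute only constant factors to $\Phi$. So $\Phi$ is holomorphic near the closed unit
disc, and $|\Phi|=1$ on the unit circle. Hence $\sum|t_i|^2=1$. Since
$\tilde P-\tilde P'=\bar cT^j+(\text{higher terms})$, we have
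\begin{equation}\label{eq:tj}
   t_j=\bar c/\Delta+(\text{the coefficient of $T^j$ in $\tilde P'/P$}).
\end{equation}
Moreover $\tilde P'/P-\Phi'=-d\Delta^{-2}T^k+(\text{higher terms})$. With \eqref{eq:d},
this shows that
\begin{equation}\label{eq:c}
   |c|\ \leq\ (|t_j|+|t'_j|)Q+2n\ \leq\ 2Q+2n\qquad\text{if $j\leq k$}.
\end{equation}

\bn
{\it 3.4. Proof of Proposition \ref{prop:gap} (iii).}
If (iii) is false, there is a sequence of data satisfying \eqref{eq:red} with $M\to\infty$;
all of $F,\ell,q,n$ may vary. Asymptotic notation refers to this sequence and is uniform in
the complex embedding. We pass to subsequences freely. By \eqref{eq:d} we have
$2^n\leq M<nQ$, so
$$
   Q\to\infty,\qquad n=O(\log Q).
$$
Also $\ell>2M$, so $\ell\to\infty$, $n\leq\log_2\ell$ and $\ell^{n^2/(\ell-1)}\to1$. Thus
the first factor in \eqref{eq:zeta} is $1+o(1)$, and \eqref{eq:many} shows that
\begin{equation}\label{eq:deg}
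   \deg P_++\deg P'_+\geq n.
\end{equation}

\mn
{\it Step 1: We have $k<j$.}
Suppose $j\leq k$. By \eqref{eq:c}, the function $\log((2Q+2n)/|c|)$ on the set of complex
embeddings is non-negative. Its mean is at most $n/Q$, because $\|c\|>2Q$. Call an
embedding {\it good} if the value of this function is at most $Q^{-1/2}$. The proportion of
embeddings which are not good is at most $nQ^{-1/2}$.

Fix a good embedding, and call a quantity {\it negligible} if it is $O(Q^{-\delta})$ for
some absolute $\delta>0$. By \eqref{eq:c}, $1-|t_j|$ and $1-|t'_j|$ are negligible. So
$\Phi-t_jT^j$ has negligible $L^2$-norm on the unit circle. Put $m=\deg P_+$ and
$g(T)=\sum\log(1-T/\alpha)$, the sum being over the roots of $P_+$. These roots have
absolute value at least $\sqrt2$, so on the unit circle
$$
   \frac{dg}{dT}=O(n),\qquad |P_+|=Q\exp(\mathrm{Re}\,g),\qquad
   \Phi=\epsilon T^m\exp(-2\sqrt{-1}\,\mathrm{Im}\,g)
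$$
with a constant $\epsilon$ of absolute value $1$. Since $n=O(\log Q)$, a function on the
circle with derivative $O(n)$ and negligible $L^2$-norm is uniformly negligible. This
applies to $\Phi-t_jT^j$. Comparing winding numbers gives $m=j$, and it follows that the
oscillation of the continuous function $\mathrm{Im}\,g$ is negligible. As $g(0)=0$, the
function $\mathrm{Im}\,g$ has mean zero and the same $L^2$-norm as $\mathrm{Re}\,g$. Hence
$\mathrm{Re}\,g$ is uniformly negligible. The same reasoning applies to $P'$, so
$|P'_+|=(1+o(1))Q$ on the circle.

Since $m=j<n$, some root $\zeta$ of $P$ is a root of unity. We have
$|P'_+(\zeta)|=(1+o(1))Q$ in the good embeddings, and $|P'_+(\zeta)|\leq2^nQ$ in all of
them. As $n^2Q^{-1/2}\to0$, we get $\|P'_+(\zeta)\|\leq(1+o(1))Q$. By \eqref{eq:zeta}, this
contradicts $L>2Q$.

From now on, Lemma \ref{lem:low} is available.

\mn
{\it Step 2: We have $j<24k$.}
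Let $\Omega$ be the set of distinct roots of $PP'$ of absolute value $>Q^{1/(4k)}$. Since
$\prod z_i=Q^2$, it has fewer than $8k$ elements. It contains a root $\beta_1$ with
$|\beta_1|=z_1$, because $z_1^{2k}\geq Z>Q/n$. Put
$$
   G(T)=T^{16k}\prod_{\beta\in\Omega,\ \beta\neq\beta_1}(T-\beta).
$$
If $j\geq24k$, then $\deg G<j$, and \eqref{eq:newton} gives $\sum G(\alpha)=\sum G(\alpha')$.
As $P$ and $P'$ are coprime, the roots in $\Omega$ contribute to the difference of these sums
a non-zero integer multiple of $G(\beta_1)$. We have
$\|G(\beta_1)\|\geq z_1^{16k}\geq(Q/n)^8$. For any root $\beta\notin\Omega$ we have
$|G(\beta)|\leq Q^4\cdot2^{8k}Q^2\leq n^8Q^6$, because $2^k\leq n$. Thus
$(Q/n)^8\leq2n^9Q^6$, which is impossible for large $Q$.

\mn
{\it Step 3: The degree $n$ is bounded.}
Suppose $n\to\infty$. By Step 2, $j=O(\log n)$. Up to signs, $c$ is a sum of at most $2n^j$
terms, each a product of $j$ roots of $P$ or of $j$ roots of $P'$. Since $\|c\|>2Q$, one of
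these products has absolute value at least $Qn^{-j}$; say it belongs to $P$. The other roots
of $P$ have a product of absolute value at most $n^j$. Therefore
$$
   m:=\deg P_+\leq j+2j\log_2n=O(\log^2n).
$$
By \eqref{eq:deg}, $P'$ has at least $n-m$ roots of positive weight. So any product of at
most $j$ roots of $P'$ has absolute value at most $\eta Q$, where $\eta=2^{-(n-m-j)/2}$. For
$i\leq j$, the coefficients of $T^i$ in $\tilde P'$ and in $1/P$ are thus bounded by
$n^i\eta Q$ and $n^i/Q$ respectively. Now \eqref{eq:tj} gives
$$
   |c|/Q\ \leq\ 1+(j+1)n^j\eta\ =\ 1+o(1),
$$
a contradiction.

\mn
{\it Step 4: Reduction to the case $q=2$, $k=1$.}
Since $q\leq n$, we may now suppose that $n,q,j,k$ are constant. We may also suppose, after
numbering the roots, that the weight of each root is either constant or tends to infinity.
Call the root {\it small} or {\it large} accordingly. Write $P=AB$ and $P'=A'B'$, where the
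monic factors $A,A'$ contain the large roots and $B,B'$ the small ones. Assume
$m:=\deg A\leq\deg A'$.

The coefficient of $T^{n-i}$ in $P$ is $o(Q)$ for $i<\deg A$, and is $A(0)+o(Q)$ for
$i=\deg A$. The same holds for $P'$ and $A'$. Hence $j\geq m$. If $m<\deg A'$, the coefficient
of $T^{n-m}$ in $P-P'$ has absolute value $Q/|B(0)|+o(Q)$. It is then non-zero, so it equals
$c$, contrary to $\|c\|>2Q$. Therefore $\deg A'=m$, and $B,B'$ have the same degree
$r=n-m\geq k$.

If all small roots were roots of unity, \eqref{eq:zeta} would give $L\leq(1+o(1))Q$. So some
small root has absolute value at least $\sqrt2$. This has two consequences. First,
$$
   S\leq2r-1+2^{-1/2}+o(1)<2r.
$$
Secondly, the coefficient of $T^{n-m}$ in $P-P'$ is at most $(1+2^{-1/2}+o(1))Q$ in absolute
value, so it is not $c$. Hence $j>m$, and $k<r$.

Remove from $P$ and $P'$ the $2k$ largest roots of $PP'$, say $a$ of them from $P$ and
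$a'=2k-a$ from $P'$. Let $R$ and $R'$ be the remaining monic polynomials, so that
$|R(0)R'(0)|=Q^2/Z<nQ$. The roots of $B$ and $B'$ are bounded, so Lemma \ref{lem:res},
applied to $(B,R')$ and to $(R,B')$, gives
$$
   L^{r-a'}=O(|R'(0)|^r),\qquad L^{r-a}=O(|R(0)|^r).
$$
Multiplying, we get $Q^{2r-2k}=O(Q^r)$, that is, $r\leq2k$. Lemma \ref{lem:low} now yields
$\mathrm{lcm}(k,q^k-1)<r\leq2k$. So $q^k-1$ divides $k$, which forces $q=2$ and $k=1$. It
follows that $r=2$ and $j=n-1$. Thus
\begin{equation}\label{eq:cT}
   P-P'=cT,\qquad |c|=|d|\leq2nQ,\qquad z_1z_2>Q/n.
\end{equation}

\mn
{\it Step 5: The last case.}
Since $\Res(B,B')$ is bounded, Lemma \ref{lem:res} shows that $n\geq2r=4$.

Suppose $n\geq5$, so that $m\geq3$. By symmetry, let $z_1=|\alpha'|$ with $P'(\alpha')=0$.
Order the roots of $P$ so that $|\alpha_1|\geq|\alpha_2|\geq\cdots$. Then
$|\alpha_2|^2|\alpha_3|\leq Q<nz_1^2$ and $|\alpha_3|\to\infty$, so $|\alpha_2|=o(z_1)$. Since
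$\|\alpha'-\alpha_1\|\geq1$, we obtain $\|P(\alpha')\|\geq(1+o(1))z_1^{n-1}$. But
$P(\alpha')=c\alpha'=O(z_1^3)$ by \eqref{eq:cT}, a contradiction.

So $n=4$. Write $A=T^2-xT+A_0$ and $B=T^2-yT+B_0$, and likewise for $A'$ and $B'$. Here
$x,x'=o(Q)$, and $y,y',B_0,B'_0$ are bounded. By \eqref{eq:cT},
$$
   x+y=x'+y',\qquad A_0+B_0+xy=A'_0+B'_0+x'y',\qquad A_0B_0=A'_0B'_0=\Delta.
$$
The second equation gives $A_0-A'_0=o(Q)$. So the algebraic integer
$B_0-B'_0=B_0B'_0(A'_0-A_0)/\Delta$ is $o(1)$ in all embeddings, and hence is zero. Then
$A_0=A'_0$ and $xy=x'y'$. As $A\neq A'$, we conclude that $x=y'$ and $x'=y$. In particular $x$
and $x'$ are bounded, so the four large roots all have absolute value $(1+o(1))|A_0|^{1/2}$.
Thus $Z=z_1z_2=(1+o(1))Q/|B_0|$.

If $|B_0|\geq2$, then $S\leq2(1+|B_0|^{-1})+o(1)\leq3+o(1)$, and Lemma \ref{lem:low} gives
$L\leq(\frac32+o(1))Q$. Otherwise $|B_0|=\sqrt2$, and each of $B,B'$ has one root of weight
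$0$ and one of weight $1$. Then \eqref{eq:zeta} gives $L\leq(1+2^{-1/2}+o(1))Q$. Both bounds
contradict $L>2Q$, and the proposition is proved. \qed

\section{Proof of the theorems}\label{sect:proof}

We take for $c_0$ the constant of Proposition \ref{prop:gap}. Theorems \ref{thm:main} and
\ref{thm:main2} follow at once from Lemmas \ref{lem:wt1} and \ref{lem:wt2} and the next
statement. In its proof we separate the inertial types before applying the gap principle.
This enlarges the field of coefficients, which does no harm because $\|\fa\|$ is unchanged.

\begin{proposition}\label{prop:local}
Let $V,V'$ be $\El$-linear representations of $G_v$ of dimension $n$ which are $E$-integral
and of type (W), with $Q(V),Q(V')\leq q^{nb}$. If $V\equiv V'\pmod\fa$ at $v$ for an ideal
$\fa\ni\ell$ with $\|\fa\|>C(n,b,q)$, then $V\simeqss V'$.
\end{proposition}

\begin{proof}
We may assume that $V$ and $V'$ are semisimple. Let $\Gamma$ be the finite image of $I_v$ in
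$\GL(V)\times\GL(V')$. Note that $\ell\geq\|\fa\|>q^n>n$.

We first check that $\ell\nmid\#\Gamma$. Let $\Gamma_\ell$ be a Sylow $\ell$-subgroup. By the
conjugacy of Sylow subgroups, some lift of the Frobenius normalizes $\Gamma_\ell$. It acts on
$\Gamma_\ell$ by $x\mapsto x^q$, since $\Gamma_\ell$ injects into the tame quotient of
$\Gamma$. So the eigenvalues of $x\in\Gamma_\ell$ on $V$ are permuted by the $q$-th power map,
and so are those on $V'$. Each of them has order dividing $q^i-1$ for some $1\leq i\leq n$. As
$\ell>q^n$, we get $x=1$.

Extend scalars to $\Qlbar$, and regard $V$ and $V'$ as representations of
$W=\Gamma\rtimes\phi^\Z$. Let $\tau$ be an irreducible representation of $\Gamma$, and $h$ the
length of its orbit under $\phi$. Then $\tau$ extends to a representation $\tilde\tau$ of
$W_h=\Gamma\rtimes\phi^{h\Z}$. A power of $\tilde\tau(\phi^h)$ is scalar, so after rescaling we
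may assume that $\tilde\tau$ has finite image. The group $W_h/\Gamma$ acts on
$U_\tau=\mathrm{Hom}_\Gamma(\tilde\tau,V)$, and the isotypic decomposition under $\Gamma$ gives
\begin{equation}\label{eq:clifford}
   V\ \simeq\ \bigoplus_\tau\mathrm{Ind}_{W_h}^W(\tilde\tau\otimes U_\tau),
\end{equation}
where $\tau$ runs over representatives of the orbits. Put $P_\tau=\det(T-\phi^h|U_\tau)$ and
$s=\dim U_\tau$. Define $U'_\tau$, $P'_\tau$ and $s'$ from $V'$, using the same $\tilde\tau$.

Up to roots of unity, the roots of $P_\tau$ are eigenvalues of $\phi^h$ on $V$. They are
therefore $q^h$-Weil integers. By \eqref{eq:clifford} we have $hs\leq n$ and
$\prod_\tau|P_\tau(0)|^{\dim\tau}=Q(V)$. Hence
$$
   \max\{|P_\tau(0)|,\ (q^h)^s\}\ \leq\ q^{nb},
$$
and the same is true of $P'_\tau$. For $i\geq1$,
$$
   \Tr(\phi^{hi}|U_\tau)=\frac1{\#\Gamma}\sum_{x\in\Gamma}
      \Tr\,\tilde\tau\bigl((x\phi^{hi})^{-1}\bigr)\ \Tr(x\phi^{hi}|V).
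$$
Let $F\supset E$ be a number field containing the traces of $\tilde\tau$ and the roots of
$P_\tau P'_\tau$. Since $\ell\nmid\#\Gamma$, the traces of $\phi^{hi}$ on $U_\tau$ and on
$U'_\tau$ are congruent modulo $\fa\OO_F$. Since $\ell>n$, Newton's identities give
$$
   \det(1-T\phi^h|U_\tau)\equiv\det(1-T\phi^h|U'_\tau)\pmod{\fa\OO_F}.
$$
The leading coefficients of the two sides are prime to $\ell$. So $s=s'$ and
$P_\tau\equiv P'_\tau\pmod{\fa\OO_F}$. Proposition \ref{prop:gap}, applied with
$(s,q^h,q^{nb})$ in place of $(n,q,M)$, shows that $P_\tau=P'_\tau$.

By \eqref{eq:clifford}, $V$ and $V'$ have the same character on the Weil group, and by
continuity on $G_v$. Thus they are isomorphic.
\end{proof}

\begin{remark}
The case $b=0$, which is allowed in \cite{OT}, holds with $C=2n$. Lemmas \ref{lem:wt1} and
\ref{lem:wt2} remain valid and show that all Weil weights vanish. The traces to be compared
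are then sums of $n$ roots of unity, so their congruence implies their equality.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Write $q=p^a$ and $Q=q^{nb}$. Let $\alpha$ be a root of $T^2-\ell T+Q^2$. As $\ell<2Q$, the
field $E=\Q(\alpha)$ is imaginary quadratic and $|\alpha|=Q$. The discriminant of the
polynomial is congruent to $-4Q^2$ modulo $\ell$. So $\ell$ is unramified in $E$, and it is
inert if $\ell\equiv3\pmod4$. The distinct polynomials
\begin{equation}\label{eq:pair}
   T^n-\alpha\quad\text{and}\quad T^n+\bar\alpha
\end{equation}
are congruent modulo $\ell\OO_E$, and their roots are $q$-Weil integers of weight $2b$. We
shall realize them by global representations. Since $\alpha$ and $\bar\alpha$ are coprime,
$p=\fp\bar\fp$ splits in $E$, and we may assume that $\gamma:=\alpha/Q$ generates
$(\fp/\bar\fp)^{anb}$. Fix $\lambda|\ell$.

Choose an imaginary quadratic field $E_1$ in which $p$ ramifies and such that
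$E_1\otimes\Ql\simeq E\otimes\Ql$. Put $F=EE_1$, and extend $E\subset\El$ to an embedding
$F\subset\El$. This defines a place $u$ of $F$, at which $F$, $E$ and $E_1$ have the same
completion $\El$. Let $v$ be the place of $F$ above $\fp$; its residue field has $p$ elements.

Let $h_0$ be a common multiple of the class numbers of $E$ and $E_1$, and put $h=12h_0$. For
an ideal $\mathfrak b$ of $E$ with $\mathfrak b^{h_0}=(\beta)$, set
$\xi(\mathfrak b)=(\beta/\bar\beta)^{12}$. This is an algebraic Hecke character of conductor
$1$ and infinity type $(h,-h)$. Define $\xi_1$ in the same way for $E_1$. We regard both as
characters $G_F\to E_\lambda^\times$ \cite[Ch.\ II]{S1}. On $\OO_{F_u}^\times$ both are
$x\mapsto x^{-h}$ if $\ell$ splits, and $x\mapsto(x/\bar x)^{-h}$ if $\ell$ is inert. So
$\theta=\xi/\xi_1$ is unramified at $u$ and outside $\ell$, and it is locally algebraic with
all exponents divisible by $h$. Since $p$ ramifies in $E_1$, we have $\xi_1(\Frob_v)=1$. Thus
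$\theta(\Frob_v)=\xi(\fp)$ generates $(\fp/\bar\fp)^h$, and has infinite order. In the inert
case the values of $\theta$ have norm $1$, so in both cases $\log\theta$ takes values in a
$\Ql$-line. It therefore cuts out a $\Z_\ell$-extension $F_\infty/F$, unramified at $u$ and
outside $\ell$, in which $\Frob_v$ has infinite order.

Let $g,g'\in\GL_n(\OO_\El)$ be the companion matrices of $T^n-\gamma$ and $T^n+\gamma^{-1}$.
They have the same reduction modulo $\lambda$, since $\gamma+\gamma^{-1}=\ell/Q$. Let $N$ be
the order of this reduction. By Zsigmondy's theorem on primitive prime divisors, there is a
prime $t\nmid p\ell$ such that the order of $p$ modulo $t$ is divisible by $aN$. Let $H$ be the
closed subgroup of $\Gal(F_\infty(\mu_t)/F)$ generated by $\Frob_v^a$. It is open, and its
order is divisible by $N\ell^\infty$. Let $K$ be its fixed field, and denote again by $u,v$
places of $K$ above $u,v$. Then $K_u/\Ql$ is unramified, the residue field of $K$ at $v$ has
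$q$ elements, and the Frobenius $\phi$ of $K$ at $v$ generates $H$.

The assignments $\phi\mapsto g$ and $\phi\mapsto g'$ define representations $U$ and $U'$ of
$H$, hence of $G_K$, with the same reduction. Put $V=U\otimes\chi^b$ and $V'=U'\otimes\chi^b$.
They are crystalline at $u$, with all Hodge-Tate weights equal to $b$. They are unramified at
$v$, and their Frobenius polynomials are \eqref{eq:pair}. So they lie in $\Rep_n(b,1)$, satisfy
the two congruences, and have different semisimplifications on $G_v$.

It remains to see that they are geometric. They are unramified outside $t\ell$. On the open
subgroup of $H$ generated by $\phi^n$, the representations $U$ and $U'$ are given by scalar
characters $\kappa$ and $\kappa'$, with $\kappa(\phi^n)=\gamma$ and
$\kappa'(\phi^n)=-\gamma^{-1}$. The elements $\gamma^h$ and $\xi(\fp)^{anb}$ generate the same
ideal of $E$, so they differ by a root of unity. Hence
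$\log\kappa=-\log\kappa'=(b/h)\log\theta$. It follows that $\kappa$ and $\kappa'$ are locally
algebraic, and so $V$ and $V'$ are de Rham at all places above $\ell$.

\sn
(ii) Take $K=\Q$, and let $\omega$ be the Teichm\"uller lift of $\chi$ mod $\ell$. For the first
assertion, let $E=\Q(\mu_e)$, let $\ell\equiv1\pmod e$ be arbitrarily large, and put
$t=(\ell-1)/e$. Then $(\omega^t)^{\oplus n}\in\Rep_n(b,e)$ and
$(\chi^t)^{\oplus n}\in\Rep_n(t,e)$ are congruent modulo $\lambda$, while their Weil weights
are $0$ and $2t$.

For the second, let $\ell\equiv1\pmod{nw_E}$ be arbitrarily large. Put $t=(\ell-1)/(nw_E)$,
$\eta=\omega^t$, and
$$
   R=\bigoplus_{i=0}^{n-1}\eta^{iw_E},\qquad V=R\otimes\eta,\qquad V'=R\otimes\chi^t.
$$
If $\eta(\sigma)^{w_E}$ has order $m$, the characteristic polynomials of $\sigma$ on $V$ and
$V'$ are $(T^m-\eta(\sigma)^m)^{n/m}$ and $(T^m-\chi(\sigma)^{tm})^{n/m}$. Here
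$\eta(\sigma)^m$ is a $w_E$-th root of unity, so it lies in $E$. Hence $V$ and $V'$ are
$E$-integral at every prime other than $\ell$. They are congruent modulo $\lambda$, their
Hodge-Tate weights are $0$ and $t$, and their Weil weights are $0$ and $2t$.
\end{proof}

\section{A corollary}\label{sect:cor}

For a smooth proper variety $X$ over $K$, let $V_X^r$ be the dual of
$H^r_{\mathrm{et}}(X_{\bar K},\Ql)$. The corollaries in \cite[\S4]{OT} require semistable
reduction above $\ell$, over an extension of bounded ramification. Theorem \ref{thm:main2}
gives a statement of the same kind with no condition on the reduction above $\ell$, in a range
of degrees which is still linear in $\ell$.

\begin{corollary}
Let $X,Y_1,\dots,Y_m$ be smooth proper varieties over $K$ with good reduction at $v$. Let
$r\geq1$ and $n=\dim V_X^r\geq1$, and let $\ell>C(n,r,q)$ be a prime unramified in $K$. Suppose
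that
$$
   V_X^r\ \congss\ V_{Y_1}^{s_1}\oplus\dots\oplus V_{Y_m}^{s_m}\pmod\ell
$$
on $G_K$, where the summands are non-zero and $s_i\leq(\ell-2)/(2n)$. Then the two sides have
the same Frobenius polynomial at $v$. In particular $s_i=r$ for all $i$.
\end{corollary}

\begin{proof}
At a place of good reduction prime to $\ell$, the representation $V_Y^s$ is unramified, and
its Frobenius polynomial lies in $\Z[T]$ and is pure of weight $s$ \cite[Cor.\ 3.3.9]{D}. At
every place above $\ell$, it is Hodge-Tate with weights in $[0,s]$ \cite{F}. So Theorem
\ref{thm:main2} applies with $E=\Q$, $\fa=\ell\Z$ and $b=r$.
\end{proof}

\end{document}
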